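# Equivalence of Disorder Ensembles and Chaos of Pseudo-Critical Temperatures in Dilute Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the sample-to-sample fluctuations of the site dilute Ising model on a periodic lattice of $N=L^d$ sites. Let $V$ be the variance of a level-averaged pseudo-critical coupling. Fluctuations in the number of spins contribute exactly order $1/N$ to $V$, and a variance of at least this order remains when that number is fixed. Three properties are then equivalent: $NV\to\infty$; fixing the number of spins removes a vanishing fraction of $V$; and resampling any fixed fraction of the sites decorrelates the pseudo-critical coupling (chaos). Under finite size scaling with $\nu>2/d$, ensemble equivalence and chaos extend to the whole sample-dependent scaling function. On the cubic lattice we prove, with no scaling hypothesis, that both set in as the concentration decreases to the percolation threshold, with bounds that survive $L\to\infty$. Hence dilution-independent limit distributions of the susceptibility or the magnetization must be the same for canonical and grand canonical disorder.

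## I. INTRODUCTION

Where do the sample-to-sample fluctuations of a critical disordered magnet come from? The argument of Harris [1] attributes them to the number of impurities, which shifts the transition of a sample by an amount of order $L^{-d/2}$. Chayes, Chayes, Fisher and Spencer [2] turned this idea into the rigorous finite-size bound $\nu\ge 2/d$ for independent disorder. Pázmándi, Scalettar and Zimányi [3] argued that the bound reflects grand canonical averaging, and does not apply when the number of impurities is fixed (canonical disorder).

Aharony and Harris [4] predicted that at a random fixed point an observable $X$ has a universal limit distribution, so that its relative variance $R_X$ does not vanish. Wiseman and Domany (WD) [5] tested this by simulating the site dilute Ising model on the cubic lattice. They reported that:

- $R_X$ tends to a constant independent of the dilution;
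- the pseudo-critical temperatures have width $L^{-1/\nu}$ rather than $L^{-d/2}$;
- the constant differs between canonical and grand canonical disorder.

They noted that the last difference might disappear at very large $L$. Aharony, Harris and Wiseman [6] then argued by renormalization that the constraint is irrelevant and that its effect decays slowly, with exponent $\alpha/\nu=2/\nu-d$. Later simulations give $\nu\approx0.683$ [7]. In the random quantum Ising chain, where $\nu=2/d$, the two ensembles do differ [8]. Chaos at disordered critical points was proposed on renormalization grounds by Nifle and Hilhorst [9]. To our knowledge, neither ensemble equivalence nor chaos has been proved for the dilute Ising model.

We address three issues.

1. *How much of the variance is due to the number of spins?* Theorem 1 gives matching upper and lower bounds of order $L^{-d}$, as expected from [6]. It also shows that the bound of [2] holds for canonical disorder.

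2. *What produces a width larger than $L^{-d/2}$?* We show that such a width is equivalent to chaos (Theorem 1). Theorem 2 extends chaos and ensemble equivalence to the susceptibility peak used by WD, under their scaling ansatz.

3. *Can the two ensembles have different universal distributions?* They cannot (Theorem 3 and its corollary). This requires no assumption on $\nu$.

Theorems 1 and 3 use no scaling hypothesis. We do not prove that $R_X$ stays positive in three dimensions, or that $\nu>2/3$.

The main tools are the noise sensitivity theorem of Benjamini, Kalai and Schramm [10], the exploration bound of Schramm and Steif [11], and the recent proof that critical site percolation on $\mathbb Z^3$ has no infinite cluster [12]. Macroscopic response has also been used to diagnose noise sensitivity in nonequilibrium models [13].

Section II defines the model and compares dilution with temperature. Section III gives general variance estimates, which Sec. IV applies to pseudo-critical temperatures. Section V treats strong dilution, and Sec. VI is a summary.

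## II. THE SITE DILUTE ISING MODEL

### A. Definition of the model

The lattice is $(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$, $L\ge 3$ and $N=L^d$. A sample is a set $\eta$ of occupied sites, with indicators $\eta_x$ and size $n$. Its *bonds* are the nearest neighbor pairs of occupied sites. Thermal averages $\langle\cdot\rangle$ use the weight $\exp(K\sum_{\text{bonds}}\sigma_x\sigma_y)$.

For grand canonical disorder, sites are occupied independently with probability $p\in(0,1)$, and averages are written $[\cdot]$. A canonical sample $\eta^c$ is uniform among sets of size $n_0=\lfloor pN\rfloor$, and averages are written $[\cdot]_c$.

We place an uncoupled spin on each vacancy and set

$$M=\sum_x\sigma_x,\qquad \chi=\frac{\langle M^2\rangle}{N},\qquad \mu=\frac{\langle|M|\rangle}{\sqrt N}.$$

Omitting the vacancies from $M$ changes $\chi$ and $\mu$ by at most 1. With our convention they depend on the sample only through its bonds.

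All couplings lie in a fixed compact subinterval of $(0,\infty)$. Positive constants $c,C$ may change from line to line. They depend only on $d$, $p$, this interval and the number $J_0$ below.

### B. The pseudo-critical coupling

Choose $K_-<K_+$ and a reference level $\chi_0>0$, all of which may depend on $L$. With $F(y)=y^2/(1+y^2)$, put

$$X(K)=F\big(\chi(K)/\chi_0\big),\qquad K^*=K_+-\int_{K_-}^{K_+}X(K)\,dK. \tag{1}$$

The function $X$ increases with $K$. So $K^*$ is the coupling at which the sample's $X$ crosses a given level, clipped to $[K_-,K_+]$ and averaged over levels in $(0,1)$.

Let $J=X(K_+)-X(K_-)\in[0,1]$. Whenever we use $K^*$ we require

$$[J]\ge J_0,\qquad [J]_c\ge J_0 \tag{2}$$

for a fixed $J_0>0$. This says that the susceptibility rises appreciably through the level $\chi_0$ within the chosen interval. The definition of WD, the position of the susceptibility peak, is treated in Sec. IV C.

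### C. Dilution versus temperature

For a function $f$ of the sample define

$$\Delta_xf=f(\eta\cup x)-f(\eta\setminus x),\qquad D_f=\sum_{x\in\eta}\Delta_xf .$$

We use the random-cluster representation [14]. Let $r=1-e^{-2K}$. The measure $\phi$ on sets $\omega$ of open bonds is proportional to $(e^{2K}-1)^{|\omega|}2^{k(\omega)}$, where $k(\omega)$ counts clusters on all $N$ sites. It satisfies the FKG inequality, also after conditioning on the states of some bonds. Given all other bonds, a bond is closed with probability at least $e^{-2K}$. Spins are obtained by giving each cluster an independent fair sign.

Both $\chi$ and $\mu$ are $\phi$-averages of increasing functions of $\omega$. For $\chi$ the function is $N^{-1}$ times the sum of the squared cluster sizes. For $\mu$, note that the average of $|z\pm a|$ over the sign increases with $|a|$. Hence merging two clusters increases the conditional mean of $|M|$.

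The next lemma is a sample-by-sample form of the familiar comparison between dilution and temperature [2,15].

**Lemma 1.** *If $f=\phi(u)$ with $u$ increasing, then $\Delta_xf\ge0$ and, in every sample,*

$$\frac{r}{2d}\,\partial_Kf\le D_f\le re^{4dK}\,\partial_Kf. \tag{3}$$

*Moreover $-K^*$ is increasing in $\eta$, and in every sample*

$$cJ\le D_{-K^*}\le CJ. \tag{4}$$

*Proof.* For occupied $x$, let $o_x$ be the number of open bonds at $x$. Differentiating the weights gives

$$\partial_Kf=\frac1r\sum_{x\in\eta}\mathrm{Cov}_\phi(u,o_x).$$

Removing $x$ amounts to conditioning on $o_x=0$, so

$$\Delta_xf=\phi(u)-\phi(u\mid o_x=0)=\frac{\mathrm{Cov}_\phi(u,\mathbf 1_{o_x>0})}{\phi(o_x=0)}\ge0 .$$

The function $o_x-\mathbf 1_{o_x>0}$ is increasing, and $\phi(o_x=0)\ge e^{-4dK}$. Therefore $\Delta_xf\le e^{4dK}\mathrm{Cov}_\phi(u,o_x)$. Conversely, for each bond $e$ at $x$,

$$\mathrm{Cov}_\phi(u,\omega_e)\le\phi(u)-\phi(u\mid\omega_e=0)\le\Delta_xf .$$

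Summing over $e$ and $x$ gives (3).

Closing the bonds at $x$ splits one cluster into at most $2d+1$ pieces. This reduces the sum of squared sizes by at most a factor $2d+1$. The law of the resulting configuration has density at most $e^{4dK}$ with respect to $\phi(\cdot\mid o_x=0)$. Thus

$$\chi(\eta)/B\le\chi(\eta\setminus x)\le\chi(\eta),\qquad B=(2d+1)e^{4dK}.$$

For $y/B\le y'\le y$ we have $B^{-1}\le F'(y')/F'(y)\le B^4$. The mean value theorem and (3) for $\chi$ now give $c\,\partial_KX\le D_X\le C\,\partial_KX$. Integrating over $K$ gives (4). ∎

## III. THE VARIANCE OF AN INCREASING OBSERVABLE

Let $V$ and $V_c$ be the variances of $f$ in the two ensembles. Let $g(j)$ be the mean of $f$ over samples of size $j$. The grand canonical variance that remains once the number of spins is known is

$$V_{\rm res}=[\mathrm{Var}(f\mid n)]=V-\mathrm{Var}\,g(n).$$

Expand $f=\sum_S\hat f(S)\psi_S$ in the orthonormal functions $\psi_S=\prod_{x\in S}(\eta_x-p)/\sqrt{p(1-p)}$. Put $v_k=\sum_{|S|=k}\hat f(S)^2$, so that $V=\sum_{k\ge1}v_k$.

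For $0<\epsilon<1$, let $\eta^\epsilon$ be obtained from $\eta$ by resampling each site independently with probability $\epsilon$. The correlation coefficient of $f(\eta)$ and $f(\eta^\epsilon)$ is

$$\mathcal C(\epsilon)=\frac1V\sum_{k\ge1}(1-\epsilon)^kv_k. \tag{5}$$

This is also the fraction of $V$ explained by inspecting each site with probability $1-\epsilon$. We call $f$ *chaotic* if $\mathcal C(\epsilon)\to0$ as $L\to\infty$ for every $\epsilon$.

### A. The effect of the number of spins

**Lemma 2.** *Let $f$ be increasing, translation invariant and determined by the bonds. Write $D=D_f$. For large $L$:*

*(a) $v_1=\dfrac{1-p}{pN}[D]^2\le V-V_{\rm res}$.*

*(b) There is a coupling of the ensembles, not depending on $f$, under which $|f(\eta)-f(\eta^c)|$ has mean at most $CN^{-1/2}[D]$.*

*(c) $\sqrt{V_c}\ge cN^{-1/2}\big([D]_c-e^{-cN}\max D\big)$.*

*Proof.* (a) Translation invariance gives $[\Delta_xf]=[D]/(pN)$, and $v_1=p(1-p)\sum_x[\Delta_xf]^2$. The degree-one part of $f$ is a multiple of $n-pN$, so $v_1\le\mathrm{Var}\,g(n)$.

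(b) Order the sites uniformly at random. Let $\eta^c$ consist of the first $n_0$ sites and $\eta$ of the first $n$, with $n$ an independent binomial variable. The difference $f(\eta)-f(\eta^c)$ has the sign of $n-n_0$, so its mean modulus is

$$\sum_{j\ge n_0}\big(g(j+1)-g(j)\big)P(n>j)+\sum_{j<n_0}\big(g(j+1)-g(j)\big)P(n\le j). \tag{6}$$

Let $\pi_N$ be the binomial mass function. By its log-concavity,

$$P(n>j)\le\frac{\pi_N(j+1)}{\pi_N(n_0)}\quad(j\ge n_0),\qquad P(n\le j)\le\frac{\pi_N(j)}{\pi_N(n_0)}\quad(j<n_0).$$

In each case the numerator is at most $\pi_{N-1}(j)$. Also $\pi_N(n_0)\ge cN^{-1/2}$, and

$$N\sum_j\big(g(j+1)-g(j)\big)\pi_{N-1}(j)=\partial_p[f]=[D]/p .$$

Substitution in (6) proves (b).

(c) The idea is that isolated spins count towards the constraint but do not affect $f$. Let $I(\eta)$ be the number of occupied sites with no occupied neighbor. Let $G(\eta)$ be the number of vacant sites with no occupied neighbor.

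Occupying a site counted by $G$ creates an isolated spin and leaves $f$ unchanged. Counting pairs in two ways gives

$$\sum_{|\eta|=n_0}\sum_{x\in\eta}G(\eta\setminus x)f(\eta\setminus x)
=(N-n_0+1)\!\!\sum_{|\zeta|=n_0-1}\!\!G(\zeta)f(\zeta)
=(N-n_0+1)\sum_{|\eta|=n_0}I(\eta)f(\eta).$$

Define $U=\sum_{x\in\eta}G(\eta\setminus x)-(N-n_0+1)I$. The identity with $f=1$ shows that $[U]_c=0$. For our $f$, since $G(\eta\setminus x)\ge G(\eta)$, it shows that

$$[Uf]_c=\Big[\sum_{x\in\eta}G(\eta\setminus x)\,\Delta_xf\Big]_c\ge[GD]_c. \tag{7}$$

Moving one spin changes $G$ and $I$ by at most $2(2d+1)$. Reveal a random ordering of the sites one step at a time and apply Azuma's inequality. It shows that $G$ and $I$ have canonical variances at most $CN$. Since $[G]_c\sim N(1-p)^{2d+1}$, it also shows that $G\ge cN$ outside an event of probability $e^{-cN}$.

Finally, $U=n_0G-(N-n_0+1)I+O(N)$, so $[U^2]_c\le CN^3$. The left side of (7) is therefore at most $CN^{3/2}\sqrt{V_c}$. The right side is at least $cN([D]_c-e^{-cN}\max D)$. ∎

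### B. The effect of resampling

The following is a quantitative form of the theorem of [10]; see [16,17]. We claim no novelty for it, and include the semigroup proof because we need a version for real-valued functions.

**Lemma 3.** *There is $\kappa=\kappa(p)\in(0,1)$ such that every nonconstant $f$ satisfies*

$$\sum_{k\ge1}e^{-4k}\frac{v_k}{V}\le\Big(\frac WV\Big)^{\kappa},\qquad \mathcal C(\epsilon)\le\Big(\frac WV\Big)^{\kappa\epsilon/4}, \tag{8}$$

*where $W=p(1-p)\sum_x[|\Delta_xf|]^2$. If $f$ is increasing, then $W=v_1$.*

*Proof.* Let $P_t\psi_S=e^{-t|S|}\psi_S$. This Markov semigroup is hypercontractive [18]: there is $q\in(1,2)$, depending only on $p$, with $\|P_1h\|_2\le\|h\|_q$ for all $h$. By interpolation, $\|h\|_q\le\|h\|_1^\kappa\|h\|_2^{1-\kappa}$ with $\kappa=2/q-1$.

Put $h_x=\sqrt{p(1-p)}\,\Delta_xf$. Then

$$\sum_x\|P_th_x\|_2^2=\sum_{k\ge1}ke^{-2t(k-1)}v_k ,$$

which is at most $V$ for $t=1$. Apply hypercontractivity to $P_1h_x$, use $\|P_1h_x\|_1\le\|h_x\|_1$, and sum by Hölder's inequality:

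$$\sum_{k\ge1}e^{-4k}v_k\le\sum_x\|P_2h_x\|_2^2\le W^\kappa V^{1-\kappa}.$$

The second bound in (8) follows from $(1-\epsilon)^k\le(e^{-4k})^{\epsilon/4}$ and Jensen's inequality for the weights $v_k/V$. ∎

## IV. SCALING OF PSEUDO-CRITICAL TEMPERATURES

### A. The variance of $K^*$

**Theorem 1.** *Let $d\ge2$ and $0<p<1$. For $f=K^*$ satisfying (2), and all large $L$,*

$$\frac cN\le V-V_{\rm res}\le\frac CN,\qquad V_c\ge\frac cN, \tag{9}$$

$$\frac{c(1-\epsilon)}{NV}\le\mathcal C(\epsilon)\le\Big(\frac C{NV}\Big)^{c\epsilon}. \tag{10}$$

*The ensembles can be coupled so that $|K^*(\eta)-K^*(\eta^c)|$ has mean at most $CN^{-1/2}$. The following are equivalent as $L\to\infty$:*

*(i) $L^dV\to\infty$;*

*(ii) $V_{\rm res}/V\to1$;*

*(iii) $K^*$ is chaotic.*

*Proof.* Apply Lemma 2 to $f=-K^*$. By (2) and (4), $D\le C$ in every sample, while $[D]\ge c$ and $[D]_c\ge c$. This gives both lower bounds in (9), the coupling, and $c/N\le v_1\le C/N$.

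Deleting a uniformly chosen spin from a uniform sample of size $j$ leaves a uniform sample of size $j-1$. Hence

$$0\le g(j)-g(j-1)=\frac{[D\mid n=j]}{j}\le\frac Cj .$$

For $n\ge pN/2$ it follows that $|g(n)-g(n_0)|\le C|n-n_0|/N$. Smaller $n$ have exponentially small probability, and $g$ is bounded. So $\mathrm{Var}\,g(n)\le C/N$, which completes (9).

The lower bound in (10) is the first term of (5), and the upper bound is Lemma 3. The equivalences follow from (9) and (10). ∎

For example, suppose that $V\asymp L^{-2/\nu}$ with $\nu>2/d$. Then

$$1-V_{\rm res}/V\asymp L^{\alpha/\nu},\qquad \mathcal C(\epsilon)\le CL^{-c\epsilon|\alpha|/\nu},$$

where $\alpha=2-d\nu$.

### B. The relative variance of the susceptibility

Put $\lambda=N^{-1/2}\partial_K\ln[\chi]$, and define $\lambda_c$ likewise with canonical averages. Write $R_\chi=V/[\chi]^2$ and $R^c_\chi=V_c/[\chi]_c^2$. For large $L$, Lemmas 1–3 give

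$$R_\chi\ge c\lambda^2,\qquad R_\chi^c\ge c\lambda_c^2,\qquad \mathcal C(\epsilon)\le(C\lambda^2/R_\chi)^{c\epsilon}. \tag{11}$$

To see that the exponential term in Lemma 2(c) is negligible, note that removing $x$ destroys all correlations involving $x$. Therefore

$$2(\chi-1)\le D_\chi\le N^2. \tag{12}$$

Also $[\chi]_c-1\ge c$, because each bond has correlation at least $\tanh K$.

When the logarithmic slope is of order $L^{1/\nu}$, (11) gives $R_\chi\ge cL^{\alpha/\nu}$ in either ensemble. So the weak self averaging law discussed in [5] is a rigorous lower bound.

Lemma 2(c) applied to $X$, whose variance is at most 1, gives $\partial_K[X]_c\le CL^{d/2}$. This is the bound of [2] for canonical disorder.

### C. Sample-dependent scaling functions

Fix a coupling $K_c$, a window $w_L\to0$ and an amplitude $a_L\to\infty$. In [5] these are the critical coupling, $L^{-1/\nu}$ and $L^{\gamma/\nu}$. The scaling functions of a sample are $Y=(Y_1,Y_2)$, where

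$$Y_1(s)=\frac{\mu(K_c+sw_L)}{\sqrt{a_L}},\qquad Y_2(s)=\frac{\chi(K_c+sw_L)}{a_L}.$$

**Theorem 2.** *Suppose that $w_LL^{d/2}\to\infty$ and that $\sup_L[Y_2(s)]<\infty$ for each $s$. Suppose also that, for grand canonical disorder, $Y$ converges in law, locally uniformly, to a continuous process $Q=(Q_1,Q_2)$. Then:*

*(i) For canonical disorder, $Y$ converges in law to the same process.*

*(ii) For every $\epsilon$, the pair $(Y(\eta),Y(\eta^\epsilon))$ converges in law to two independent copies of $Q$.*

*(iii) Take $K_\pm=K_c\pm s_0w_L$ and $\chi_0=a_L$ in (1). The variances of $K^*/w_L$ in the two ensembles have a common limit. It is positive if and only if $Q_2$ is not deterministic on $[-s_0,s_0]$.*

*Proof.* Let $\tau=(w_L\sqrt N)^{-1/2}$, which tends to zero, and put

$$\Phi(s)=N^{-1/2}\big[D_{Y_1(s)}+D_{Y_2(s)}\big].$$

By (3), $\Phi\le C\tau^2\,\partial_s[Y_1+Y_2]$. Since $Y_1^2\le Y_2$, the integral of $\Phi$ over any bounded interval is $O(\tau^2)$. Each subinterval of length $\tau$ therefore contains a *good* point, at which $\Phi=O(\tau)$.

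(i) Fix $s$ and choose good points $s'\in[s-\tau,s]$ and $s''\in[s,s+\tau]$. Under the coupling of Lemma 2(b), $Y(\eta^c)-Y(\eta)\to0$ in mean at both points. By monotonicity in $s$,

$$Y_j(\eta,s')-o(1)\le Y_j(\eta^c,s)\le Y_j(\eta,s'')+o(1)$$

in probability. Since $Q$ is continuous, both bounds are within $o(1)$ of $Y_j(\eta,s)$. Applying this on a fine finite grid, and using monotonicity again, gives locally uniform convergence.

(ii) Take a bounded Lipschitz function of $Y(s_1),\dots,Y(s_k)$. Move each $s_i$ by at most $\tau$ to a good point $s_i'$, and call the resulting function $f$. The change tends to zero in mean square.

Up to the Lipschitz constant, $|\Delta_xf|$ is bounded by $\sum_{i,j}\Delta_xY_j(s_i')$. Hence $W=O(\tau^2)$, and Lemma 3 gives

$$\mathrm{Var}\big([f\mid\eta^\epsilon]\big)=\sum_{k\ge1}(1-\epsilon)^{2k}v_k\le W^{\kappa\epsilon/4}V^{1-\kappa\epsilon/4}\to0 .$$

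So $f(\eta)$ is asymptotically uncorrelated with every bounded function of $\eta^\epsilon$. Both marginals converge to $Q$, which proves (ii).

(iii) The variable $(K^*-K_c)/w_L=s_0-\int_{-s_0}^{s_0}F(Y_2(s))\,ds$ is a bounded continuous functional of $Y$. By (i), both variances tend to

$$\int_{-s_0}^{s_0}\!\int_{-s_0}^{s_0}\mathrm{Cov}\big(F(Q_2(s)),F(Q_2(s'))\big)\,ds\,ds'.$$

The integrand is continuous. It is nonnegative, because increasing functions of independent sites are positively correlated. The integral therefore vanishes exactly when the integrand vanishes on the diagonal. ∎

The connected susceptibility used by WD is asymptotically a multiple of $Y_2-Y_1^2$. Suppose that $Q_2-Q_1^2$ almost surely has a unique maximum on $[-s_0,s_0]$. The position and height of the peak in this window are then almost surely continuous functionals of $Y$. So their rescaled limit law is the same in both ensembles, and their values for $\eta$ and $\eta^\epsilon$ are asymptotically independent.

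Uniform integrability also transfers between the ensembles. Indeed, for nonnegative increasing $h$ and large $L$,

$$[h]_c\le\frac{[h]}{P(n\ge n_0)}\le3[h]. \tag{13}$$

Suppose that $Y_2(s_0)^2$ is uniformly integrable for grand canonical disorder. Then the relative variances of $\chi$, $\mu$ and the peak height in this window have the same limits in both ensembles, provided the limiting means are positive.

## V. STRONG DILUTION AND UNIVERSALITY

We now drop all assumptions on $\nu$. Let $\theta(p)$ be the probability that the origin lies in an infinite cluster of site percolation on $\mathbb Z^d$, and let $p_c$ be the threshold. We use the fact that

$$\theta(p)\to0\quad\text{as }p\downarrow p_c. \tag{14}$$

This is proved in [19] for $d=2$ and in the preprint [12] for $d=3$.

### A. Bounds that survive the limit of large size

**Theorem 3.** *Let $2d\,\theta(p)<t<1$.*

*(i) There is a constant $A_0=A_0(d,p,t)$ such that, for all large $L$, the ensembles can be coupled so that with probability at least $1-t$*

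$$|\chi(\eta,K)-\chi(\eta^c,K)|+|\mu(\eta,K)-\mu(\eta^c,K)|\le A_0\quad\text{for all }K>0 .$$

*(ii) Let $f$ be either $\chi$, at couplings where $[\chi]\to\infty$, or $K^*$, with (2) and $\chi_0\to\infty$. Then*

$$\limsup_{L\to\infty}\Big(1-\frac{V_{\rm res}}V\Big)\le t,\qquad \limsup_{L\to\infty}\mathcal C(\epsilon)\le\frac t{\epsilon^2}. \tag{15}$$

*Proof.* The idea is to find all large clusters while inspecting few sites. The uninspected sites then absorb the constraint.

*Step 1: the exploration.* Fix an integer $b$. Take the sites having a coordinate in $\{0,b,2b,\dots\}\cap[0,L)$, and translate this set by an independent uniform vector. We call the result the *walls*. Their complement consists of mutually nonadjacent cells, each with at most $b^d$ sites.

Inspect all wall sites. Then, as long as some inspected occupied site has an uninspected neighbor, inspect the first such neighbor in a fixed order. Let $A$ be the final inspected set. Let $\mathcal A$ denote the translation, the set $A$ and the occupations in $A$.

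The occupied sites of $A$ are exactly the clusters that meet a wall. Every other cluster lies in a single cell. For grand canonical disorder, given $\mathcal A$, the sites outside $A$ remain independent with concentration $p$.

The probability $\rho=P(x\in A)$ does not depend on $x$. If $x\in A$ is farther than $\ell+1$ from the walls, some neighbor of $x$ is connected to distance $\ell$. Let $\theta_\ell(p)$ be the probability of such a connection from a given site. For large $L$,

$$\rho\le d(2\ell+3)(b^{-1}+L^{-1})+2d\,\theta_\ell(p).$$

Since $\theta_\ell\downarrow\theta$, we can fix $\ell$, then $b$, and numbers $t_1<t_2<t$, so that $\rho\le t_1$ for all large $L$.

Whether a site of a cell belongs to $A$ depends only on that cell and the adjacent wall sites. Changing one occupation thus changes $|A|$ by at most $2db^d$. Put $h=\lceil t_2N\rceil$. For each translation the mean of $|A|$ is $\rho N$, so the bounded differences inequality gives

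$$P(|A|>h)\le e^{-c'N}, \tag{16}$$

where $c'>0$ does not depend on $L$.

*Step 2: the unexplored clusters.* Write $M=M'+M''$, where $M'$ is the sum over the occupied sites of $A$. The two parts are thermally independent and symmetric. The thermal law of $M'$ is determined by $\mathcal A$, and $\langle M''^2\rangle\le Nb^d$. For every $K$, therefore, $\chi$ and $\mu$ are within $b^d$ of functions of $\mathcal A$.

Given $\mathcal A$, the susceptibility is a constant plus at most $N$ independent terms, one for each cell, each in $[0,b^{2d}/N]$. Using also $|F'|\le1$, we get

$$\mathrm{Var}(\chi\mid\mathcal A)\le\frac{b^{4d}}N,\qquad \mathrm{Var}(K^*\mid\mathcal A)\le\frac{(K_+-K_-)^2b^{4d}}{N\chi_0^2}.$$

For $f=\chi$, Lemma 2(a) and (12) give $NV\to\infty$. For $f=K^*$, Theorem 1 gives $NV\ge c$. In both cases

$$[\mathrm{Var}(f\mid\mathcal A)]=o(V). \tag{17}$$

*Step 3: the coupling.* After the exploration ends, inspect the remaining sites in a fixed order. Let $\xi_1,\dots,\xi_N$ be the successive occupations. For each translation, $\eta\mapsto\xi$ is a bijection that preserves the number of spins. So the $\xi_i$ are independent Bernoulli variables for grand canonical disorder. For canonical disorder they are the same variables conditioned to sum to $n_0$.

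As in [20], the canonical law of $(\xi_1,\dots,\xi_h)$ has density

$$\frac{\pi_{N-h}(n_0-\xi_1-\dots-\xi_h)}{\pi_N(n_0)}\le(1-t_2)^{-1/2}+o(1)$$

with respect to the grand canonical law, by the local central limit theorem. The total variation distance is thus at most $1-\sqrt{1-t_2}+o(1)\le t_2+o(1)$.

Couple the samples so that the translation agrees, and the first $h$ values agree with maximal probability. By (16), $\mathcal A$ then agrees with probability at least $1-t$ for large $L$. Step 2 gives (i).

*Step 4: the number of spins.* Fix the translation, and let $\tilde f=[f\mid\xi_1,\dots,\xi_h]$. The variable $[f\mid\mathcal A]\,\mathbf 1_{|A|\le h}$ is a function of $\xi_1,\dots,\xi_h$. Since $f$ is polynomially bounded and $V\ge c/N$, (16) and (17) give $[(f-\tilde f)^2]=o(V)$.

Expand $\tilde f$ in the functions $\psi_S$ of $\xi$, with coefficients $\tilde f_S$ for $S\subset\{1,\dots,h\}$. Conditioning on $n$ averages over all permutations of the $N$ variables. By the Cauchy–Schwarz inequality,

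$$\mathrm{Var}\big([\tilde f\mid n]\big)=\sum_{k\ge1}\binom Nk^{-1}\Big(\sum_{|S|=k}\tilde f_S\Big)^2\le\sum_{k\ge1}\frac{\binom hk}{\binom Nk}\sum_{|S|=k}\tilde f_S^2\le\frac hN\,V .$$

This is the maximal correlation bound of [21]. It follows that $\mathrm{Var}\,g(n)\le(t_2+o(1))V$, which is the first part of (15).

*Step 5: resampling.* We follow [11]. Let $f_k$ be the degree-$k$ part of $f$, with $k\ge1$. Given $\mathcal A$, it is a polynomial in the uninspected occupations. Its coefficient on a $k$-set $S$ disjoint from $A$ is still $\hat f(S)$. Hence

$$[\mathrm{Var}(f_k\mid\mathcal A)]\ge\sum_{|S|=k}\hat f(S)^2P(S\cap A=\emptyset)\ge(1-k\rho)v_k ,$$

and so $\|[f_k\mid\mathcal A]\|_2^2\le k\rho\,v_k$. Splitting $f$ into $[f\mid\mathcal A]$ and a remainder gives

$$v_k=[(f-[f])f_k]\le\sqrt{Vk\rho\,v_k}+\sqrt{[\mathrm{Var}(f\mid\mathcal A)]\,v_k}.$$

By (17), $\limsup v_k/V\le kt$ for each $k$. Dominated convergence in (5) gives

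$$\limsup\mathcal C(\epsilon)\le t\sum_{k\ge1}k(1-\epsilon)^k\le t/\epsilon^2 .\qquad∎$$

### B. Universal distributions

**Corollary.** *Let $d=2$ or $3$, and let $f$ be $\chi$ or $\mu$ at a coupling $K_c(p)$. Suppose that, for all $p$ in some interval $(p_c,p_1)$, we have $[f]\to\infty$ and*

$$f/[f]\Rightarrow Z\ \ \text{(grand canonical)},\qquad f/[f]_c\Rightarrow Z_c\ \ \text{(canonical)},$$

*where $Z$ and $Z_c$ have mean one and laws independent of $p$. Then $Z$ and $Z_c$ have the same law. If second moments also converge to those of the limits, the two relative variances have the same limit.*

*Proof.* By (13), $[f]_c/[f]\le3$. Along a subsequence of $L$ this ratio tends to some $a(p)\in[0,3]$. For canonical disorder we then have $f/[f]\Rightarrow a(p)Z_c$.

Take a subsequential limit of the couplings in Theorem 3(i). Since $A_0/[f]\to0$, the laws of $Z$ and $a(p)Z_c$ are within $2d\,\theta(p)$ in total variation.

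Now let $p\downarrow p_c$ along a sequence on which $a(p)\to a$. By (14), $Z$ has the law of $aZ_c$. Comparing means gives $a=1$. ∎

The same reasoning applies to $K^*$ with $\chi_0\to\infty$. If $V_{\rm res}/V$ has a limit independent of $p\in(p_c,1)$, then (14) and (15) force that limit to be 1. Theorem 1 then gives, at every such $p$, a width much larger than $L^{-d/2}$ and chaos.

## VI. SUMMARY AND DISCUSSION

The variance of the pseudo-critical coupling has two parts. The part due to the number of spins is always of order $L^{-d}$. If the total is much larger, almost all of it is chaotic. In that case, inspecting a random 99% of the sites explains a vanishing fraction of the variance.

This bears on the three findings of WD. Their width $L^{-1/\nu}$ with $\nu>2/3$, together with their scaling ansatz, rules out a limiting difference between the ensembles (Theorem 2). Dilution-independent limit distributions rule it out as well, with no assumption on $\nu$ (Corollary). Under either premise, the difference they measured is a finite size effect. Its persistence at accessible sizes is consistent with the small value $|\alpha|/\nu\approx0.07$ implied by [7], as anticipated in [6].

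The results also limit variance reduction in simulations. By (8), a polynomial of degree $k$ in the occupations explains at most a fraction $e^{4k}(C/NV)^\kappa$ of the variance of $K^*$. If $NV$ grows as a power of $L$, this fraction vanishes even for $k$ a small multiple of $\ln L$. Counts of spins, bonds or other fixed local patterns are then asymptotically useless as linear control variates.

It remains open to prove, at a fixed concentration in three dimensions, that $L^3V\to\infty$ and that $R_\chi$ stays positive. Theorem 1 shows that the first of these problems is equivalent to proving chaos.
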